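\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rn}{\mathbb R^N}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}

\begin{document}
\title[Exact asymptotic profiles for nonlocal scalar field equations]{Nonlocal scalar field equations: exact asymptotic profiles in all dimensions and uniqueness of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behavior as $\eps\to0$ of positive solutions of
$$(-\Delta)^su+\eps u=u^{p-1}-u^{q-1}\quad\text{in }\Rn,$$
where $0<s<1$, $N>2s$ and $q>p>2$. For $p=2^*=\frac{2N}{N-2s}$, every positive solution is the product of a bubble and an explicit screening factor, up to a relative error which tends to zero uniformly on $\Rn$. We compute its amplitude with the exact constant. The dimensions $2s<N\le4s$ are included and obey different laws. The description extends to the joint limit $(\eps,p)\to(0,2^*)$, near which the positive solution is unique. For $p\ne2^*$ we find the uniform profile of the ground state and its first correction. As a tool, we show that the ground state is unique and nondegenerate whenever it exists.
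\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $s\in(0,1)$, $N>2s$ and $q>p>2$. This paper is about the problem
\begin{equation}\tag{$\mathcal P_\eps$}\label{P}
(-\Delta)^su+\eps u=u^{p-1}-u^{q-1}\quad\text{in }\Rn,\qquad u>0,\qquad u\in H^s(\Rn)\cap L^q(\Rn),
\end{equation}
mainly in the limit $\eps\to0$. For $s=1$ the solution is unique up to translations by Serrin and Tang \cite{ST}. Moroz and Muratov \cite{MM} found its limit profiles and the order of its amplitude. Lewin and Rota Nodari \cite{LR} studied its nondegeneracy and its mass.

For $s<1$ the problem was studied by Bhakta and Mukherjee \cite{BM}. They showed that solutions exist exactly when
$$0<\eps<\eps_*:=\max_{t>0}\Big(\frac2pt^{p-2}-\frac2qt^{q-2}\Big),$$
that there is then a ground state (a solution of least energy), and that every solution is radially decreasing about some point. For $p=2^*$ and $N>4s$ they proved that rescaled ground states converge to a bubble and that $u_\eps(0)$ is of order $\eps^{1/(q-2)}$. In the same range they proved local uniqueness of ground states \cite[Theorems 1.3 and 1.4]{BM}. The dimensions $2s<N\le4s$ and the exact asymptotics for $p>2^*$ were left open; see \cite[Remark 1.1]{BM}.

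Uniqueness and nondegeneracy of ground states for a single subcritical power are due to Frank, Lenzmann and Silvestre \cite{FL,FLS}. Later results treat two focusing powers with a small parameter \cite{BDG}, some convex nonlinearities \cite{LS}, and some equations on the line \cite{JZZ}. In all of them the nonlinearity divided by $u$ is increasing, which is not the case in \eqref{P}.

We have three aims:
\begin{itemize}
\item to settle the critical case for every $N>2s$ and every positive solution, with exact constants;
\item to give, for every $p$, a profile which is accurate on the whole of $\Rn$, including the tail;
\item to replace local uniqueness by uniqueness.
\end{itemize}

We translate every solution so that it is radially decreasing about the origin. For $p>2^*$ we also use the problem $(\mathcal P_0)$, in which $H^s$ is replaced by $\dot H^s$. By a solution of $(\mathcal P_0)$ we mean a radially nonincreasing one. Ground states of $(\mathcal P_0)$ exist \cite{BM0}, and up to translations they are of this kind by the strict rearrangement inequality \cite[Theorem A.1]{FS}.

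Let $G_\mu$ be the kernel of $((-\Delta)^s+\mu)^{-1}$ for $\mu\ge0$, so that $G_0$ is the Riesz kernel. The \emph{screening factor} is
$$\Phi:=G_1/G_0,\qquad \Phi(0):=1.$$
It is positive and continuous, and it decays like $|x|^{-4s}$. Put
$$\nu:=\frac{N-2s}2,\qquad\vartheta:=\frac{N-2s}{2s},\qquad\omega:=\frac{|\mathbb S^{N-1}|}{2s(2\pi)^N},$$
and define an increasing function on $(0,\infty)$ by
\begin{equation}\label{delta}
\delta(\mu):=\begin{cases}
\mu,&N>4s,\\
\omega\,\mu\log(e+1/\mu),&N=4s,\\
\dfrac{\pi\omega}{\sin\pi\vartheta}\,\mu^\vartheta,&2s<N<4s.
\end{cases}
\end{equation}

\subsection{Critical case $p=2^*$}
The radial solution of $(-\Delta)^sU=U^{2^*-1}$ with $U(0)=1$ is
$$U(x)=\big(1+|x|^2/\kappa^2\big)^{-\nu},\qquad\kappa^{2s}=4^s\,\Gamma(\tfrac N2+s)/\Gamma(\nu).$$
For $t\nu>N/2$ let
$$I_t:=\int_{\Rn}U^t\,dx=\pi^{N/2}\kappa^N\,\frac{\Gamma(t\nu-\frac N2)}{\Gamma(t\nu)}.$$
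For $q>2^*$ set
$$\beta:=\nu-\frac Nq>0,\qquad
\fm:=\begin{cases}I_2,&N>4s,\\ \vartheta I_{2^*-1}^2,&N\le4s,\end{cases}
\qquad\Lambda:=\frac{s\,\fm}{\beta I_q}.$$
The main result of the paper is the following.

\begin{theorem}\label{t:crit}
Let $N>2s$ and $q>p=2^*$. Let $u_\eps$ be any solution of \eqref{P}, and let $M:=u_\eps(0)$. Then, as $\eps\to0$,
\begin{equation}\label{profile}
u_\eps(x)=(1+o(1))\,M\,U\big(M^{\frac{p-2}{2s}}x\big)\,\Phi\big(\eps^{\frac1{2s}}x\big)\qquad\text{uniformly in }x\in\Rn,
\end{equation}
and
\begin{equation}\label{amplitude}
M=(1+o(1))\begin{cases}
(\Lambda\eps)^{\frac1{q-2}},&N>4s,\\[1mm]
\Big(\dfrac{q-4}{q-2}\,\Lambda\omega\,\eps\log\dfrac1\eps\Big)^{\frac1{q-2}},&N=4s,\\[3mm]
\Big(\dfrac{\pi\Lambda\omega}{\sin\pi\vartheta}\,\eps^{\frac{N-2s}{2s}}\Big)^{\frac1{q-2^*+2}},&2s<N<4s.
\end{cases}
\end{equation}
Moreover, $\|M^{-1}u_\eps(M^{-1/\nu}\,\cdot)-U\|_\infty$ lies between two positive multiples of $M^{q-2^*}$.
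\end{theorem}

Formula \eqref{profile} covers the core of the bubble, the range where $u_\eps$ decays like $|x|^{2s-N}$, and the tail where it decays like $|x|^{-N-2s}$. It remains true when $p$ moves across the critical exponent.

\begin{theorem}\label{t:joint}
Fix $N>2s$ and $q>2^*$, and let $(\eps,p)\to(0,2^*)$ in any manner, with $\eps>0$. Then \eqref{profile} holds for every solution of \eqref{P}, and $M/M_*\to1$, where $M_*$ is the unique positive root of
\begin{equation}\label{reduced}
\Big(\frac Np-\nu\Big)I_{2^*}+\beta I_qM_*^{q-p}=s\,\fm\,\delta\big(\eps M_*^{2-p}\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{t:unicrit}
Fix $N>2s$ and $q>2^*$. There is $\eps_0>0$ such that \eqref{P} has exactly one solution whenever $0<\eps<\eps_0$ and $|p-2^*|<\eps_0$.
\end{theorem}

These three theorems assume nothing about the energy or the Morse index of the solution.

\subsection{Supercritical case $p>2^*$}
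By Theorem \ref{t:gs} below, $(\mathcal P_0)$ has a unique ground state $u_0$. Let $L_0:=(-\Delta)^s-(p-1)u_0^{p-2}+(q-1)u_0^{q-2}$.

\begin{theorem}\label{t:super}
Let $N>2s$ and $q>p>2^*$, and let $u_\eps$ be the ground state of \eqref{P}. As $\eps\to0$,
$$u_\eps(x)=(1+o(1))\,u_0(x)\,\Phi\big(\eps^{\frac1{2s}}x\big)\qquad\text{uniformly in }x\in\Rn.$$
Moreover, $(u_\eps-u_0)/\delta(\eps)$ is uniformly bounded and converges locally uniformly to the unique bounded radial solution $\psi\not\equiv0$ of
$$\begin{cases}
L_0\psi=-u_0,\quad\psi(\infty)=0,&\text{if }N>4s,\\
L_0\psi=0,\quad\psi(\infty)=-\int_{\Rn}(u_0^{p-1}-u_0^{q-1})\,dx,&\text{if }2s<N\le4s.
\end{cases}$$
In particular, $\|u_\eps-u_0\|_\infty$ is exactly of order $\delta(\eps)$.
\end{theorem}

\subsection{Subcritical case $2<p<2^*$}
Let $W$ be the ground state of $(-\Delta)^sW+W=W^{p-1}$.

\begin{theorem}\label{t:sub}
Let $N>2s$, $2<p<2^*$ and $q>p$. Let $u_\eps$ be the ground state of \eqref{P}, and let $\eta:=\eps^{(q-p)/(p-2)}$. As $\eps\to0$,
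$$\eps^{-\frac1{p-2}}u_\eps\big(\eps^{-\frac1{2s}}x\big)=W(x)+\eta\psi(x)+o(\eta)W(x)\qquad\text{uniformly in }x\in\Rn,$$
where $\psi=O(W)$ is the radial solution of $((-\Delta)^s+1-(p-1)W^{p-2})\psi=-W^{q-1}$.
\end{theorem}

The amplitude exponent is $\frac1{p-2}$. It is printed as $\frac1{s(p-2)}$ in the arXiv version of \cite[Theorem 1.6]{BM}.

\subsection{Uniqueness of ground states}
The \emph{Morse index} of a solution $u$ is the largest dimension of a space on which the quadratic form of
$$L:=(-\Delta)^s+\eps-(p-1)u^{p-2}+(q-1)u^{q-2}$$
is negative definite. The form is considered on $H^s(\Rn)$ if $\eps>0$ and on $\dot H^s(\Rn)$ if $\eps=0$.

\begin{theorem}\label{t:gs}
Let $N>2s$ and $q>p>2$. Suppose that $0<\eps<\eps_*$, or that $\eps=0$ and $p>2^*$. Then \eqref{P} has exactly one solution $u$ of Morse index one. It is the unique ground state, and $\ker L=\operatorname{span}\{\partial_1u,\dots,\partial_Nu\}$.
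\end{theorem}

\begin{remark}
Outside the range of Theorem \ref{t:unicrit} we do not exclude positive solutions of Morse index two or more. For this reason Theorems \ref{t:super} and \ref{t:sub}, like their counterparts in \cite{BM}, concern ground states.
\end{remark}

\begin{remark}
The main step towards Theorem \ref{t:crit} is to rule out a second bubble with no bound on the energy. We use a local Poho\v zaev identity, as in the theory of isolated simple blow-up points; see \cite{JLX}. Here we split the resolvent $G_\mu$ and use its subharmonicity, which works for all $N>2s$.

For Theorem \ref{t:gs} we follow the scheme of \cite{FL,FLS}: a nodal count, two orthogonality relations, and continuation. Continuation in the frequency is also used in \cite{LS}. The oscillation theorem of \cite{FLS} needs a monotone potential, and ours need not be monotone. Proposition \ref{p:osc} replaces it.
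\end{remark}

Section 2 collects kernel estimates and basic properties of solutions. Theorems \ref{t:crit} and \ref{t:joint} are proved in Section 3, and Theorem \ref{t:gs} in Section 4. Sections 5, 6 and 7 contain the proofs of Theorems \ref{t:super}, \ref{t:sub} and \ref{t:unicrit}. Sections 3 and 7 do not depend on Section 4.

\medskip
\noindent{\bf Notations}: We write $A=(-\Delta)^s$, $r=|x|$, $\jx=1+|x|$, $(g,h)=\int_{\Rn}gh\,dx$ and $t_\pm=\max\{\pm t,0\}$. Radial functions are identified with functions of $r$, and $a\simeq b$ means $a/b\to1$. The letters $C,c$ denote positive constants. Further,
$$k(t)=t^{p-1}-t^{q-1},\qquad f(t)=k(t)-\eps t,\qquad F(t)=\int_0^tf,\qquad D=x\cdot\nabla+\nu.$$
For $0\le\eps<\eps_*$, the function $f$ is positive exactly on an interval $(b_1,b_2)\subset(0,1)$. We let $X$ be the space of radial continuous functions vanishing at infinity, with the supremum norm. For $\gamma>0$, $X_\gamma$ is the space of $u\in X$ with finite norm $\sup\jx^\gamma|u|$.

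\section{Preliminaries}

We use the standard regularity theory for $A$ (see \cite{RS}) without further comment.

\subsection{Resolvent kernels}
The kernel $G_\mu$ is positive and radially decreasing, and $G_\mu\uparrow G_0$ as $\mu\downarrow0$. Also $|x|^{N+2s}G_1(x)$ has a positive limit at infinity \cite[Lemma C.1]{FLS}. Hence $\jx^{4s}\Phi$ has positive limits at $0$ and at $\infty$. Since $G_\mu(x)=G_0(x)\Phi(\mu^{1/(2s)}x)$, we have, uniformly in $\mu\ge0$,
\begin{equation}\label{doubling}
G_\mu(y)\le CG_\mu(x)\ \text{ if }|y|\ge\tfrac12|x|,\qquad\frac{G_\mu(y)}{G_\mu(x)}\to1\ \text{ as }\frac{|y|}{|x|}\to1.
\end{equation}
We shall often iterate the elementary bounds
\begin{align}
G_0*\jx^{-\gamma}&\le C\jx^{2s-\min\{\gamma,N\}}&&(\gamma>2s,\ \gamma\ne N),\label{conv0}\\
G_\mu*\jx^{-\gamma}&\le C_\mu\jx^{-\min\{\gamma,N+2s\}}&&(\gamma\ge0,\ \mu>0).\label{conv1}
\end{align}
The formula
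$$\frac1{|\xi|^{2s}+\mu}=\frac{\sin\pi s}\pi\int_0^\infty\frac{t^s}{|t^se^{i\pi s}+\mu|^2}\,\frac{dt}{|\xi|^2+t}$$
writes $G_\mu$ as a positive superposition of the kernels of $(-\Delta+t)^{-1}$. Thus $G_\mu$ is subharmonic in $\Rn\setminus\{0\}$.

In the next three lemmas $\mu_n>0$, $\mu_n\to0$, and $C$ does not depend on $n$.

\begin{lemma}[Uniform profile]\label{l:profile}
Let $v_n=G_{\mu_n}*h_n$, where $v_n\le C\jx^{2s-N}$, $0\le h_n\le C\jx^{-3s}v_n$, and $h_n\to h$ pointwise with $\int h>0$. Suppose that $m_n:=\sup v_n/G_{\mu_n}$ is finite for each $n$. Then
$$v_n(x)=(1+o(1))\,(G_0*h)(x)\,\Phi\big(\mu_n^{1/(2s)}x\big)\qquad\text{uniformly in }x\in\Rn.$$
\end{lemma}

\begin{proof}
Note that $h_n\le C\jx^{-N-s}$. For $|x|\ge1$ split the convolution at $|y|=|x|/2$. By \eqref{doubling}, the inner part is at most $CG_{\mu_n}(x)$, and the outer part is at most
$$Cm_nG_{\mu_n}(x)\int_{|y|>|x|/2}G_0(x-y)|y|^{-3s}\,dy\le Cm_n|x|^{-s}G_{\mu_n}(x).$$
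On a fixed ball, $v_n/G_{\mu_n}$ is uniformly bounded. Taking the ball large gives $m_n\le C+m_n/2$, so $m_n$ is bounded.

If $|x_n|\to\infty$, the same splitting, \eqref{doubling} and dominated convergence give $v_n(x_n)/G_{\mu_n}(x_n)\to\int h$. Likewise $(G_0*h)(x_n)/G_0(x_n)\to\int h$. This proves the claim along $x_n$. On bounded sets, $v_n\to G_0*h>0$ and $\Phi(\mu_n^{1/(2s)}x)\to1$ uniformly.
\end{proof}

\begin{lemma}[Low frequencies]\label{l:fourier}
Let $h_n\to h$ and $\tilde h_n\to\tilde h$ pointwise, with $|h_n|+|\tilde h_n|\le C\jx^{-N-s}$. Then
\begin{align}
\frac{\mu_n}{\delta(\mu_n)}\big(G_{\mu_n}*h_n,\,G_{\mu_n}*\tilde h_n\big)&\to
\begin{cases}(G_0*h,\,G_0*\tilde h),&N>4s,\\ \vartheta\int h\int\tilde h,&N\le4s,\end{cases}\label{mass}\\
\frac{(G_0-G_{\mu_n})*h}{\delta(\mu_n)}\to e_h&:=
\begin{cases}G_0*(G_0*h),&N>4s,\\ \int h,&N\le4s.\end{cases}\label{diff}
\end{align}
The convergence in \eqref{diff} is bounded and locally uniform.
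\end{lemma}

\begin{proof}
For $N>4s$ use \eqref{conv0}, the identity $G_0-G_\mu=\mu G_\mu*G_0$ and dominated convergence.

For $N\le4s$ use the Fourier transform. The two expressions are integrals against the densities
$$\frac{\mu}{(2\pi)^N\delta(\mu)(|\xi|^{2s}+\mu)^2}\qquad\text{and}\qquad\frac{\mu}{(2\pi)^N\delta(\mu)|\xi|^{2s}(|\xi|^{2s}+\mu)},$$
with $\mu=\mu_n$. Their integrals over any fixed ball $B_a$ are
$$\frac{\omega\mu^\vartheta}{\delta(\mu)}\int_0^{a^{2s}/\mu}\frac{t^\vartheta\,dt}{(1+t)^2}\to\vartheta\qquad\text{and}\qquad\frac{\omega\mu^\vartheta}{\delta(\mu)}\int_0^{a^{2s}/\mu}\frac{t^{\vartheta-1}\,dt}{1+t}\to1.$$
Outside $B_a$ they tend to zero in $L^2\cap L^\infty$. The Fourier transforms of $h_n,\tilde h_n$ are bounded in $L^2$ and converge uniformly to continuous functions. The claims follow.
\end{proof}

\begin{lemma}[Linear compactness]\label{l:linear}
Let $\phi_n=G_{\mu_n}*(c_n\phi_n)+e_n$, where $|\phi_n|\le C$, $|c_n|\le C\jx^{-3s}$, $c_n\to c_0$ pointwise, and $e_n\to e$ locally uniformly. Along a subsequence, $\phi_n-e_n\to\phi-e$ uniformly on $\Rn$, where $\phi=G_0*(c_0\phi)+e$.

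If $e=0$, then $|\phi|\le C\jx^{2s-N}$. If all $e_n$ vanish, then $|\phi_n|\le C\jx^{2s-N}$.
\end{lemma}

\begin{proof}
The functions $G_{\mu_n}*(c_n\phi_n)$ are equicontinuous and bounded by $C\jx^{-s}$, so the Arzel\`a--Ascoli theorem applies. The last two bounds follow by iterating \eqref{conv0}.
\end{proof}

\subsection{The limit equations}
We use the following known results.

\begin{theorem}\label{t:known}\leavevmode
\begin{enumerate}
\item[(a)] \cite[Theorem 2]{CLZ} Let $g\ge0$ be locally bounded, with $g(t)/t^{2^*-1}$ nonincreasing. Let $u\ge0$ be a bounded $C^{1,1}_{\rm loc}$ solution of $Au=g(u)$ in $\Rn$. Then either $u$ is a constant zero of $g$, or $u=a_1(a_2^2+|x-x_0|^2)^{-\nu}$ with $a_1,a_2>0$ and $g$ is a multiple of $t^{2^*-1}$ on $(0,\max u]$.
\item[(b)] \cite{DPS} The bounded solutions of $A\phi=(2^*-1)U^{2^*-2}\phi$ are the linear combinations of $DU,\partial_1U,\dots,\partial_NU$.
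\item[(c)] \cite{FLS} For $2<p<2^*$, the equation $AW+W=W^{p-1}$ has exactly one positive radial $H^s$ solution of Morse index one. It is comparable to $\jx^{-N-2s}$, and the kernel of its linearization is spanned by the $\partial_iW$.
\end{enumerate}
\end{theorem}

\subsection{Qualitative properties of solutions}
Let $u$ be a solution, with $\eps=0$ allowed if $p>2^*$. By \cite[Sections 2.2 and 6]{BM} and \cite{BM0}, $u$ is classical, $u\le1$, and the Poho\v zaev identity holds:
\begin{equation}\label{poh}
\nu\int uf(u)\,dx=\nu\|u\|_{\dot H^s}^2=N\int F(u)\,dx.
\end{equation}
Also $u=G_\eps*k(u)$, and $u=O(\jx^{-N-2s})$ if $\eps>0$. Since $Au(0)>0$, we have $b_1<u(0)<b_2$.

For radial $\chi$ write $A(\chi x_1/r)=(A_1\chi)x_1/r$. Then, for some $c>0$,
\begin{equation}\label{A1}
\begin{gathered}
A_1\chi(r)=\mathrm{p.v.}\!\int_0^\infty(\chi(r)-\chi(t))\,j(r,t)\,dt+c\,r^{-2s}\chi(r),\\
j(r,t)=c_{N,s}\,t^{N-1}\int_{\mathbb S^{N-1}}\frac{\sigma_1\,d\sigma}{|re_1-t\sigma|^{N+2s}}>0.
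\end{gathered}
\end{equation}
Thus $A_1$ obeys the strong maximum principle. Note that $j=O(t^N)$ as $t\to0$, and that $(A\zeta)'=A_1\zeta'$ away from the origin for radial $\zeta$. For $0<\lambda<2\nu$, the function $Ar^{-\lambda}$ is a positive multiple of $r^{-\lambda-2s}$. Differentiating, and letting $\lambda\to0$ for the endpoint, we get
\begin{equation}\label{barrier}
A_1r^{-1-\lambda}\ge0\qquad(0\le\lambda<2\nu).
\end{equation}

Let $Q$ denote the quadratic form of $L=A-f'(u)$, and let $Z:=x\cdot\nabla u$.

\begin{lemma}[Decay and Morse index]\label{l:basic}
For every solution, $u'<0$ on $(0,\infty)$ and $u+|Z|=O(\jx^{2s-N})$. The functions $Z$ and $\partial_iu$ belong to the form domain, and
\begin{equation}\label{LZ}
L\partial_iu=0,\qquad Lu=f(u)-uf'(u),\qquad LZ=2sf(u),\qquad Q(Z)<0.
\end{equation}
Every element of $\ker L$ is $O(\jx^{2s-N})$. Ground states have Morse index one.
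\end{lemma}

\begin{proof}
The three equations follow by differentiation and scaling. The strong maximum principle for $A_1$ gives $u'<0$.

If $\eps>0$, then $\nabla u$ is bounded and $\nabla u=G_\eps*(k'(u)\nabla u)$. Iterating \eqref{conv1} gives $\nabla u=O(\jx^{-N-2s})$. Hence $Z$ is bounded, and $Z=G_\eps*(k'(u)Z+2sf(u))$ gives the same decay for $Z$.

If $\eps=0$, then $u=O(\jx^{-\nu})$ because $u\in L^{2^*}$ is nonincreasing. As $\nu(p-2)>2s$, iterating \eqref{conv0} gives $u=O(\jx^{2s-N})$. Interior estimates for $R^{N-2s}u(R\,\cdot)$ near the unit sphere give the same bound for $Z$.

In both cases the equations now show that $Z$ and $\partial_iu$ lie in the form domain, and $Q(Z)=-2sN\int F(u)<0$ by \eqref{poh}. If $w\in\ker L$, then $w=G_\eps*(k'(u)w)$. So $w$ is bounded by the usual $L^t$ iteration, and its decay follows from \eqref{conv0} or \eqref{conv1}.

A ground state minimizes $\|\phi\|_{\dot H^s}^2\big(\int F(\phi)\big)^{-2/2^*}$ among functions with $\int F(\phi)>0$ \cite[Sections 4 and 6]{BM}. The second variation gives $Q(\phi)\ge0$ whenever $\int f(u)\phi=0$. So its Morse index is one.
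\end{proof}

\begin{lemma}[Compactness]\label{l:compact}
Fix $q$. Let $\eps_n>0$ and $(\eps_n,p_n)\to(\eps,p)$, where $2<p<q$ and $0\le\eps<\eps_*(p)$. Let $u_n$ be corresponding solutions. Then a subsequence converges uniformly to some $u\in X$ with $Au=f(u)$. If $\eps>0$, then $u\not\equiv0$. If $\eps=0$ and $p\le2^*$, then $u\equiv0$.
\end{lemma}

\begin{proof}
A subsequence converges locally uniformly to a nonincreasing $u$ with $0\le u\le b_2$ and $Au=f(u)$. The limit $l=u(\infty)$ is a zero of $f$. We show that $l=0$. The convergence is then uniform by monotonicity.

Suppose $\eps>0$. By \eqref{poh}, the primitive $F_n$ is positive somewhere on $(0,u_n(0)]$. On the other hand $F_n(t)/t^2\to F(t)/t^2$ uniformly on $[0,1]$, and this limit is negative on $[0,b_1]$. Hence $u(0)>b_1$. If $l=b_1$, then $\phi=u-b_1$ is positive. Since $f'(b_1)>0$, it satisfies $A\phi\ge c\phi$ outside a ball. Testing with the first Dirichlet eigenfunction of a large ball in this region, with eigenvalue less than $c$, gives a contradiction.

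Now let $\eps\ge0$ and suppose $l=b_2$, so that $u\equiv b_2$. Fix $\tilde\eps\in(\eps,\eps_*(p))$ and put $\tilde f(t)=k(t)-\tilde\eps t$. Its largest zero satisfies $\tilde b_2<b_2$, and $\tilde f\le f_n$ on $[0,1]$ for large $n$. The primitive of $\tilde f$ is positive at $\tilde b_2$. Minimizing the energy in a large ball $B$ therefore gives a continuous $\psi\not\equiv0$ with
$$A\psi=\tilde f(\psi)\ \text{ in }B,\qquad\psi=0\ \text{ outside }B,\qquad0\le\psi\le\tilde b_2.$$
For large $n$ we have $u_n>\psi$. Translate $\psi$ towards infinity until it first touches $u_n$. At a contact point $\psi>0$, and
$$0>A(u_n-\psi)=f_n(u_n)-\tilde f(u_n)\ge0,$$
a contradiction. Thus $l=0$. The last assertion follows from Theorem \ref{t:known}(a) with $g=k_+$.
\end{proof}

\section{Asymptotic profiles in the critical case}

In this section $q>2^*$ is fixed, $(\eps,p)\to(0,2^*)$ along an arbitrary sequence with $\eps>0$, and $u$ is any solution of \eqref{P}. We omit the index of the sequence.

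\subsection{Rescaling}
By Lemma \ref{l:compact}, $M=u(0)\to0$. Set
\begin{equation}\label{rescale}
v(x):=M^{-1}u\big(M^{-\frac{p-2}{2s}}x\big),\qquad\mu:=\eps M^{2-p},\qquad\eta:=M^{q-p}.
\end{equation}
Then $0<v\le v(0)=1$ and
$$Av+\mu v=h:=v^{p-1}-\eta v^{q-1},\qquad v=G_\mu*h.$$
As $\eta\to0$, we may assume $\frac12v^{p-1}\le h\le v^{p-1}$. Put
$$K(t):=\frac{t^p}p-\eta\frac{t^q}q,\qquad\alpha:=\frac Np-\nu\to0,\qquad H(t):=NK(t)-\nu tK'(t)=\alpha t^p+\beta\eta t^q.$$
Identity \eqref{poh} becomes
\begin{equation}\label{pohv}
\int_{\Rn}H(v)\,dx=s\mu\int_{\Rn}v^2\,dx.
\end{equation}
Since $v\le1$, this gives $s\mu\le|\alpha|+\beta\eta\to0$. By Theorem \ref{t:known}(a), $v\to U$ locally uniformly.

Monotonicity of $v$ gives
$$v(x)\ge\tfrac12v(x)^{p-1}\int_{|y|<|x|}G_\mu(x-y)\,dy\ge c\,v(x)^{p-1}\min\{r^{2s},\mu^{-1}\}.$$
Therefore
\begin{equation}\label{universal}
v^{p-2}\le C(r^{-2s}+\mu).
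\end{equation}

\subsection{Poho\v zaev estimates}

\begin{proposition}\label{p:onebubble}
We have $v\le C\jx^{2s-N}$, with $C$ independent of the element of the sequence.
\end{proposition}

\begin{proof}
The function $r^{N-2s}U(r)$ increases to $a:=\kappa^{N-2s}$. Suppose that $\sup r^{N-2s}v>2a$ along a subsequence. Let $\rho$ be the first radius with $v(\rho)=2a\rho^{2s-N}$. Then $\rho\to\infty$. Write
$$v=v_1+v_2,\qquad v_1:=G_\mu*h_1,\qquad h_1:=h\mathbf 1_{B_\rho}.$$
On $B_\rho$ we have $v\le C\jx^{2s-N}$. So $h_1\le C\jx^{-N-s}$, and $h_1\to U^{2^*-1}$ pointwise. Using $G_\mu\le G_0$, $U=G_0*U^{2^*-1}$ and \eqref{mass}, we get
\begin{equation}\label{v1}
v_1\le C\jx^{2s-N},\qquad v_1(\rho)\le(a+o(1))\rho^{2s-N},\qquad\mu\|v_1\|_2^2\le C\delta(\mu).
\end{equation}

\noindent{\bf Step 1:} \emph{$v_2(0)\ge c\rho^{2s-N}$.}

By \eqref{v1}, $v_2(\rho)\ge(a-o(1))\rho^{2s-N}$. Splitting the integral for $v_2(\rho)$ at $|y|=2\rho$ and using \eqref{doubling}, we find
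$$v_2(\rho)\le C\rho^{2s}v(\rho)^{p-1}+Cv_2(0)=o(\rho^{2s-N})+Cv_2(0).$$
This proves the claim.

\medskip
\noindent{\bf Step 2:} \emph{A local Poho\v zaev inequality.}

Since $h=K'(v)$, integration by parts gives
$$\int_{B_\rho}h\,Dv\,dx=|\mathbb S^{N-1}|\rho^NK(v(\rho))-\int_{B_\rho}H(v)\,dx.$$
The boundary term is $O(\rho^{N-2\nu p})=o(\rho^{2s-N})$.

The function $h_1$ is bounded, compactly supported and of bounded variation, so $v_1\in W^{1,1}\cap H^s$. Let $v_1^\lambda=\lambda^\nu v_1(\lambda\,\cdot)$ and
$$J(\lambda):=(h_1,v_1^\lambda)=\langle v_1,v_1^\lambda\rangle_{\dot H^s}+\mu(v_1,v_1^\lambda).$$
By scaling, $J(\lambda)-J(1/\lambda)=\mu(1-\lambda^{2s})(v_1,v_1^\lambda)$. Differentiation at $\lambda=1$ gives
$$\int_{B_\rho}h\,Dv_1\,dx=-s\mu\|v_1\|_2^2.$$

Finally, $v_2$ is radial and subharmonic in $B_\rho$, hence nondecreasing there. So $Dv_2\ge\nu v_2(0)$ in $B_\rho$. Subtracting the two identities, we obtain
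\begin{equation}\label{locpoh}
c\,v_2(0)\le o(\rho^{2s-N})+E,\qquad E:=s\mu\|v_1\|_2^2-\int_{B_\rho}H(v)\,dx.
\end{equation}

\noindent{\bf Step 3:} \emph{$E\le o(\rho^{2s-N})+o(v_2(0))$.}

We may assume $E>0$. By \eqref{pohv} and $v\ge v_1$,
\begin{equation}\label{E}
E\le\int_{\Rn\setminus B_\rho}\big[H(v)-s\mu(v^2-v_1^2)\big]\,dx.
\end{equation}
Thus $H(v)>0$ somewhere outside $B_\rho$, which forces $\alpha_-\le\beta\eta\,v(\rho)^{q-p}=o(\eta)$. Also $E>0$ and \eqref{v1} give $\int_{B_\rho}H(v)\le C\delta(\mu)$. The integrals of $v^p$ and $v^q$ over $B_\rho$ tend to $I_{2^*}$ and $I_q$. It follows that $|\alpha|+\eta\le C\delta(\mu)$, and hence
$$H(v)\le C\delta(\mu)v^p.$$

The set where $v\le2v_1$ contributes at most $C\rho^{N-2\nu p}=o(\rho^{2s-N})$ to \eqref{E}. On the remaining set the integrand is at most
$$v^2\big(C\delta(\mu)v^{p-2}-\tfrac34s\mu\big).$$
If $N>4s$ this is negative, because $\delta(\mu)=\mu$ and $v\le v(\rho)\to0$.

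Let $N\le4s$, and consider a point with $r>\rho$ where this expression is positive. There $v^{p-2}\ge c\mu/\delta(\mu)$. Since $\delta(\mu)\to0$, \eqref{universal} implies $\mu\le r^{-2s}$ and $v\le Cr^{-2s/(p-2)}$. Consequently
$$\delta(\mu)\le\delta(r^{-2s})\le Cr^{2s-N}\log r\le CG_\mu(r)\log r.$$
So the integrand is at most $CG_\mu h\,v\log r=o(1)G_\mu h$, uniformly in such points. Since $\int_{\Rn\setminus B_\rho}G_\mu h=v_2(0)$, Step 3 is proved.

Steps 2 and 3 give $v_2(0)=o(\rho^{2s-N})$, which contradicts Step 1.
\end{proof}

\subsection{Proofs of Theorems \ref{t:joint} and \ref{t:crit} concluded}

\begin{proof}[\bf Proof of Theorem \ref{t:joint}]
By Proposition \ref{p:onebubble}, $h\le C\jx^{-3s}v$. Each $v$ is $O(\jx^{-N-2s})$, so Lemma \ref{l:profile} applies. It gives $v=(1+o(1))U\,\Phi(\mu^{1/(2s)}\cdot)$ uniformly, which is \eqref{profile}.

By dominated convergence and \eqref{mass}, identity \eqref{pohv} reads
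\begin{equation}\label{balance}
\alpha(I_{2^*}+o(1))+\beta\eta(I_q+o(1))=(s\,\fm+o(1))\,\delta(\mu).
\end{equation}
In particular,
\begin{equation}\label{alpha}
|\alpha|\le C(\eta+\delta(\mu)).
\end{equation}
The function $\Xi(t)=\alpha I_{2^*}+\beta I_q\eta t^{q-p}-s\,\fm\,\delta(\mu t^{2-p})$ increases from $-\infty$ to $\infty$ and vanishes at $t=M_*/M$. By \eqref{balance} and \eqref{alpha}, $\Xi(1)=o(\eta+\delta(\mu))$. For each fixed $t\ne1$, \eqref{delta} gives $|\Xi(t)-\Xi(1)|\ge c_t(\eta+\delta(\mu))$. Hence $M_*/M\to1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:crit}]
We already have \eqref{profile}. Now $\alpha=0$, so \eqref{balance} says
$$M^{q-p}\simeq\Lambda\,\delta(\eps M^{2-p}).$$
If $N>4s$, this is $M^{q-2}\simeq\Lambda\eps$. If $N<4s$, then $(p-2)\vartheta=2$, so $M^{q-p+2}\simeq\Lambda\delta(\eps)$. If $N=4s$, then $p=4$ and $M^{q-2}\simeq\Lambda\omega\eps\log(1/\mu)$. As $\eps<\mu\to0$, this gives $\log M\simeq\frac1{q-2}\log\eps$, and so $\log\mu\simeq\frac{q-4}{q-2}\log\eps$. This proves \eqref{amplitude}.

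Let $d=v-U$, and write $v^{p-1}-U^{p-1}=c_\eps d$ by the mean value theorem. Then
\begin{equation}\label{d}
d=G_\mu*(c_\eps d)-(G_0-G_\mu)*U^{p-1}-\eta\,G_\mu*v^{q-1}.
\end{equation}
Here $|c_\eps|\le C\jx^{-4s}$ and $c_\eps\to(p-1)U^{p-2}$. The last two terms are $O(\eta)$ by \eqref{diff}.

Suppose $\|d\|_\infty/\eta\to\infty$ along a subsequence. By Lemma \ref{l:linear} and Theorem \ref{t:known}(b), a further subsequence of $d/\|d\|_\infty$ converges uniformly to a nonzero multiple of $DU$. This is impossible, since $d(0)=0$ and $DU(0)=\nu$.

Suppose $\|d\|_\infty/\eta\to0$ along a subsequence. Dividing \eqref{d} by $\eta$ gives $\Lambda^{-1}e_{U^{p-1}}+G_0*U^{q-1}=0$, although both terms are positive. Hence $\|d\|_\infty$ is comparable to $\eta=M^{q-2^*}$.
\end{proof}

\section{Nondegeneracy and uniqueness of the ground states}

\subsection{An oscillation theorem}
Let $V$ be radial and locally Lipschitz in $\Rn\setminus\{0\}$. Assume that, for some $0\le\rho_1<\rho_2\le\infty$,
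\begin{equation}\label{V}
-C\jx^{-4s}\le V\le C(1+r^{-4s}),\qquad\{r>0:V(r)<0\}=(\rho_1,\rho_2).
\end{equation}
Let $\cH=\{\phi\in\dot H^s(\Rn):\int V_+\phi^2<\infty\}$. In this subsection $Q(\phi)=\|\phi\|_{\dot H^s}^2+\int V\phi^2$.

\begin{proposition}\label{p:osc}
Suppose that $Q$ has Morse index at most one on $\cH$. Let $w\in\cH$ be a radial weak solution of $Aw+Vw=0$ with $w=O(\jx^{2s-N})$. Then $w$ changes sign at most once on $(0,\infty)$.
\end{proposition}

The hypotheses are invariant under the Kelvin transform $w\mapsto r^{2s-N}w(1/r)$, $V\mapsto r^{-4s}V(1/r)$. They imply that
\begin{equation}\label{odd}
Q(\phi)\ge0\quad\text{if $\phi$ is odd with respect to a hyperplane through the origin.}
\end{equation}
Otherwise $\phi$ and $|\phi|$ would be two $Q$-orthogonal negative directions.

For $h=O(\jx^{-N-2s})$ let $\cG h\in\cH$ solve $(A+V_+)\cG h=h$. For radial $h$ define $\cG^1h$ by $\cG(hx_1/r)=(\cG^1h)x_1/r$, so that $(A_1+V_+)\cG^1h=h$. By the maximum principle,
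$$0\le\cG^1h\le\cG h\le G_0*h\qquad\text{for radial }h\ge0.$$
Thus both operators have symmetric nonnegative kernels, and both are continuous under dominated convergence of $h$. The functions $\cG h,\cG^1h$ are continuous for $r>0$. They are positive there if $h\ge0$ is continuous and nonzero, and they are classical solutions there if $h$ is smooth.

For a bounded radial $\phi\in\cH$ which is continuous for $r>0$, let
$$\phi^e(x,y)=c\int_{\Rn}\frac{y^{2s}\phi(z)\,dz}{(|x-z|^2+y^2)^{(N+2s)/2}}$$
be its Caffarelli--Silvestre extension \cite{CS}. We regard it as a continuous function of $(r,y)\in\Pi:=[0,\infty)^2\setminus\{(0,0)\}$. The normalized energy $\mathcal E(\Psi)=c_s\iint y^{1-2s}|\nabla\Psi|^2\,dx\,dy$ satisfies
$$\mathcal E(\Psi)\ge\|\Psi(\cdot,0)\|_{\dot H^s}^2,\qquad\mathcal E(\phi^e,\Psi)=\langle\phi,\Psi(\cdot,0)\rangle_{\dot H^s}.$$
A \emph{nodal domain} is a component $\Omega$ of $\{\phi^e\ne0\}$ in $\Pi$. As in \cite{FL,FLS}, $\phi^e\mathbf 1_\Omega$ is an admissible test function. The boundary of $\Pi$ has a cyclic order: the $r$-axis from $0$ to $\infty$, and then the $y$-axis from $\infty$ to $0$. Two paths in $\Pi$ which join interlacing pairs of boundary points must meet.

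The next lemma is the two-point case of the total positivity of planar Green functions; compare \cite{Fo}.

\begin{lemma}\label{l:planar}
Let $g,\tilde g\ge0$ be nonzero smooth radial functions supported in disjoint compact intervals $I,\tilde I\subset(0,\infty)$. Then $(\cG g)^e/(\cG\tilde g)^e$ is nonincreasing along each of the two boundary arcs of $\Pi$ which lead from $I$ to $\tilde I$.
\end{lemma}

\begin{proof}
Otherwise there are $\tau>0$ and points $a$ before $b$ on one of the arcs with $\phi^e(a)<0<\phi^e(b)$, where $\phi=\cG(g-\tau\tilde g)$. For every nodal domain $\Omega$, testing with $\phi^e\mathbf 1_\Omega$ gives
$$\int_{\Omega\cap\{y=0\}}(g-\tau\tilde g)\phi\,dx>0.$$
So the nodal domain of $a$ meets $\tilde I$, and that of $b$ meets $I$. We obtain disjoint paths joining interlacing pairs, which is impossible.
\end{proof}

The key estimate compares the radial sector with the first spherical harmonics.

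\begin{lemma}\label{l:key}
Let $\rho_1<t<\rho_2$. Let $g_1,g_2,g_3\ge0$ be nonzero smooth radial functions supported in compact intervals with $0<I_1<t<I_2<I_3<\rho_2$. Then
\begin{equation}\label{key}
(\cG-\cG^1)g_2(t)\le\frac{(g_1,\cG g_2)}{(g_1,\cG g_3)}\,\cG g_3(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=\inf_{(0,t]}\cG g_2/\cG g_3$ and $\phi=\cG(g_2-\tau g_3)$. The quotient in \eqref{key} is at least $\tau$. So it suffices to prove $\phi(t)\le\cG^1g_2(t)$, and we may assume $\phi(t)>0$.

We have $\phi\ge0$ on $(0,t]$. By Lemma \ref{l:planar}, $\phi^e\le0$ on the $y$-axis and $\phi\le0$ on $[\rho_2,\infty)$. Letting $y\to0$ in $y^{-2s}\phi^e(0,y)\le0$, with monotone convergence on $B_t$, we obtain
\begin{equation}\label{axis}
\int_0^\infty\phi(\sigma)\sigma^{-1-2s}\,d\sigma\le0.
\end{equation}
Define
$$\zeta(r):=2s\int_1^\infty\phi(\lambda r)\lambda^{-1-2s}\,d\lambda=2s\,r^{2s}\int_r^\infty\phi(\sigma)\sigma^{-1-2s}\,d\sigma.$$
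This function is bounded and vanishes at infinity. Differentiation and scaling give, for $r>0$,
\begin{equation}\label{zeta}
r\zeta'=2s(\zeta-\phi),\qquad A\zeta(r)=2s\int_r^\infty A\phi(\sigma)\,\frac{d\sigma}\sigma.
\end{equation}
By \eqref{axis} and \eqref{zeta}, $\zeta\le0$ and $\zeta'\le0$ on $(0,t]$, with strict inequalities at $t$. Hence $\zeta$ attains its minimum at some $R>t$, and $A\zeta(R)<0$. On $[\rho_2,\infty)$ we have $A\phi=-V_+\phi\ge0$, and so $A\zeta\ge0$. Therefore $R<\rho_2$.

Let $\tilde\zeta(r)=\zeta(\min\{r,R\})$ and
$$\chi:=-\frac{\tilde\zeta'}{2s}=\frac{\phi-\zeta}r\,\mathbf 1_{\{r<R\}}.$$
This is continuous for $r>0$, because $\zeta'(R)=0$. The function $\zeta-\tilde\zeta$ is nonnegative and vanishes in $B_R$. So $-A(\zeta-\tilde\zeta)$ is radial and subharmonic in $B_R$, hence nondecreasing there. With \eqref{zeta} this gives
$$A_1\chi=-\frac{(A\tilde\zeta)'}{2s}\le-\frac{(A\zeta)'}{2s}=\frac{A\phi}r\qquad\text{on }(0,R).$$

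For $\gamma>0$ put
$$\Theta:=\chi+\frac{\zeta(t)}r-\cG^1(g_2/r)-\gamma r^{-1-\nu}.$$
Then $\Theta<0$ near $0$ and on $[R,\infty)$. By \eqref{barrier} and $\zeta(t)<0$, on $(0,R)$ we have
$$r(A_1+V_+)\Theta\le A\phi+V_+\big(\phi-\zeta+\zeta(t)\big)-g_2=-\tau g_3+V_+\big(\zeta(t)-\zeta\big)\le0.$$
The last inequality holds because, within $(0,R)$, $V_+$ is nonzero only for $r<\rho_1<t$, where $\zeta\ge\zeta(t)$. By \eqref{A1}, $\Theta$ has no positive maximum. So $\Theta(t)\le0$. Letting $\gamma\to0$ gives
$$\phi(t)\le t\,\cG^1(g_2/r)(t)\le\cG^1g_2(t).\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:osc}]
{\bf Step 1:} \emph{$w$ changes sign at most twice.}

This is the Courant argument of \cite{FL,FLS}. The form $\mathcal Q(\Psi)=\mathcal E(\Psi)+\int V\Psi(\cdot,0)^2$ has Morse index at most one. Suppose that $w^e$ has three nodal domains $\Omega_1,\Omega_2,\Omega_3$. Then $\mathcal Q$ vanishes on the plane spanned by $w^e\mathbf 1_{\Omega_1}$ and $w^e\mathbf 1_{\Omega_2}$. Choose $\Psi\ne0$ in this plane which is $\mathcal Q$-orthogonal to a negative direction, if there is one. As $\mathcal Q\ge0$ on the $\mathcal Q$-orthogonal complement of that direction, $\Psi$ lies in the kernel of $\mathcal Q$. Thus $\Psi$ is real analytic for $y>0$ and vanishes on $\Omega_3$, a contradiction.

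So $w^e$ has at most two nodal domains. By planarity, $w$ cannot take alternating signs at four radii.

\medskip
\noindent{\bf Step 2:} \emph{Two sign changes are impossible.}

Suppose that $(0,\infty)$ is divided into consecutive intervals $J_1,J_2,J_3$, with $w\le0$ on $J_1\cup J_3$, $w\ge0$ on $J_2$, and $w\not\equiv0$ on each of them. Put
$$h_i=V_-|w|\mathbf 1_{J_i},\qquad\phi_i=\cG h_i,\qquad c_{ij}=(h_i,\phi_j)=c_{ji}.$$
Then $w=\phi_2-\phi_1-\phi_3$, so $h_2\not\equiv0$ and $h_1+h_3\not\equiv0$. After a Kelvin transform we may assume $h_3\not\equiv0$. Below, integrals containing $1/V_-$ are taken over $\{V<0\}$.

Let $\psi=\cG^1h_2>0$. Applying \eqref{odd} to $\psi x_1/r$ gives $\int V_-\psi^2\le(h_2,\psi)$. Since $V_-\not\equiv0$ on $J_3$,
$$(h_2,\psi)^2\le\int\frac{h_2^2}{V_-}\int_{|x|\in J_2}V_-\psi^2<(h_2,w)\,(h_2,\psi).$$
As $(h_2,w)=c_{22}-c_{12}-c_{23}$, this means
\begin{equation}\label{lower}
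c_{12}+c_{23}<\big(h_2,(\cG-\cG^1)h_2\big).
\end{equation}

Let $g=h_1$ if $h_1\not\equiv0$. Otherwise let $g\ge0$ be any nonzero smooth radial function supported in $J_1$. By approximation, \eqref{key} holds at every $t\in J_2\cap(\rho_1,\rho_2)$ with $g_1=g$, $g_2=h_2\mathbf 1_{\{r>t\}}$ and $g_3=h_3$. Likewise $\cG g/\phi_3$ is nonincreasing on $J_2$ by Lemma \ref{l:planar}. Using the symmetry of the kernels, we get
\begin{align*}
\big(h_2,(\cG-\cG^1)h_2\big)&=2\int h_2(x)\,(\cG-\cG^1)\big(h_2\mathbf 1_{\{r>|x|\}}\big)(x)\,dx\\
&\le\frac2{(g,\phi_3)}\iint_{|x|<|z|}h_2(x)h_2(z)\,\phi_3(x)\,\cG g(z)\,dx\,dz\\
&\le\frac{c_{23}\,(g,\phi_2)}{(g,\phi_3)}.
\end{align*}

If $h_1\equiv0$, this and \eqref{lower} give $(g,w)=(g,\phi_2-\phi_3)>0$. That contradicts $w\le0$ on $J_1$.

If $h_1\not\equiv0$, we obtain $c_{13}(c_{12}+c_{23})<c_{12}c_{23}$. Consider the form $B(h)=(h,\cG h)-\int h^2/V_-$ on the span of $h_1$ and $h_3$. Since $\int h_i^2/V_-=-(h_i,w)$ for $i=1,3$, its matrix is
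$$\begin{pmatrix}c_{12}-c_{13}&c_{13}\\ c_{13}&c_{23}-c_{13}\end{pmatrix}.$$
The inequality just obtained says that this matrix is positive definite. But
$$Q(\cG h)=(h,\cG h)-\int V_-(\cG h)^2\le-B(h),$$
because $V_-(\cG h)^2\ge2h\,\cG h-h^2/V_-$. So $Q$ has Morse index at least two, a contradiction.
\end{proof}

\subsection{Nondegeneracy}

\begin{proposition}\label{p:nondeg}
Under the hypotheses of Theorem \ref{t:gs}, every solution of Morse index one has $\ker L=\operatorname{span}\{\partial_1u,\dots,\partial_Nu\}$.
\end{proposition}

\begin{proof}
The function $f'$ is positive exactly on an interval, and $u$ is decreasing. With Lemma \ref{l:basic}, this shows that $V=-f'(u)$ satisfies \eqref{V}, and $\cH$ is the form domain.

Let $\phi\in\ker L$ be odd with respect to $\{x\cdot e=0\}$. Replacing $\phi$ by $\operatorname{sgn}(x\cdot e)|\phi|$ strictly lowers $Q$, unless $\phi$ has one sign on $\{x\cdot e>0\}$. By \eqref{odd}, every such $\phi$ has one sign there. So these functions form a line, spanned by $\partial_eu$. It follows that any $w\in\ker L$ which is $\dot H^s$-orthogonal to all $\partial_iu$ has no odd part in any direction, and is radial.

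Suppose that such a $w\ne0$ exists. It changes sign, because a positive solution would give $Q\ge0$ by the ground state representation, whereas $Q(Z)<0$. By Proposition \ref{p:osc}, we may assume $w\ge0$ on $(0,r_0)$ and $w\le0$ on $(r_0,\infty)$. Let $a=u(r_0)$ and $g(t)=f(t)/t$. The function $g$ increases up to some $t_*\in(b_1,b_2)$ and decreases afterwards.

Kato's inequality gives $Lw_\pm\le0$. Testing with the nonnegative functions $u$ and $-Z$, and using \eqref{LZ}, we get
$$\int w_+u^2g'(u)\,dx\ge0,\qquad\int w_-f(u)\,dx\ge0.$$
The first inequality forces $a<t_*$, and the second forces $a>b_1$. Thus $\theta:=g(a)/(ag'(a))>0$. The function
$$\ell(t):=g(t)-\theta tg'(t)=-\eps+\big(1-\theta(p-2)\big)t^{p-2}-\big(1-\theta(q-2)\big)t^{q-2}$$
vanishes at $a$ and is positive on $[t_*,b_2)$. If $\eps>0$, then $\ell(0)<0$, and by Descartes' rule $\ell$ has at most two positive zeros, counted with multiplicity. If $\eps=0$, it has at most one. In both cases $\ell<0$ on $(0,a)$ and $\ell>0$ on $(a,b_2)$. Hence $\int wu\,\ell(u)\,dx>0$. However $u\,\ell(u)=L\big(\frac1{2s}Z+\theta u\big)$ is orthogonal to $w$, a contradiction.
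\end{proof}

\subsection{Proof of Theorem \ref{t:gs} concluded}
Ground states exist and have Morse index one. It remains to show that there is at most one solution of Morse index one. We use two observations.

\smallskip
(i) Let $\eps>0$, and let $u\in X\setminus\{0\}$ satisfy $u<1$ and $u=G_\eps*k(u_+)$. Then $u$ is a solution. Indeed $u>0$, and $k(u)\le\frac\eps2u+\mathbf 1_{B_R}$ for large $R$. So $u\le G_{\eps/2}*\mathbf 1_{B_R}$ and $u\in H^s$. It is decreasing by \cite[Theorem 1.2]{BM}.

(ii) At a solution of Morse index one, Proposition \ref{p:nondeg} shows that $Q$ is coercive on a subspace of codimension $N+1$. This persists under small perturbations of the form. At any solution, \eqref{LZ} provides $N$ kernel elements and a negative direction. So nearby solutions also have Morse index one.

\smallskip
Fix $q$, and let $n(\eps,p)$ be the number of solutions of Morse index one.

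\medskip
\noindent{\bf Step 1:} \emph{$n$ is constant on the connected set $\{2<p<q,\ 0<\eps<\eps_*(p)\}$.}

Consider the map $u\mapsto u-G_\eps*k(u_+)$ on $X$. At a solution of Morse index one, its derivative is a compact perturbation of the identity. It is injective by \eqref{conv1} and Proposition \ref{p:nondeg}. By the implicit function theorem, (i) and (ii), each such solution lies on a locally unique branch of solutions of Morse index one.

By Lemma \ref{l:compact} and (i), solutions with parameters in a compact set form a compact subset of $X$. The Morse index cannot increase in a limit. Hence $n$ is finite and locally constant.

\medskip
\noindent{\bf Step 2:} \emph{$n=1$.}

Fix $p<\min\{q,2^*\}$, let $\eps\to0$, and let $u$ have Morse index one. Then $M=u(0)\to0$ by Lemma \ref{l:compact}. Define $v$ and $\mu$ by \eqref{rescale}. By \eqref{poh}, $F>0$ somewhere on $(0,M]$, which gives $\mu<2/p$. Along a subsequence, $\mu\to\mu_0<1$ and $v\to v_0$ locally uniformly, where
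$$Av_0+\mu_0v_0=v_0^{p-1},\qquad v_0(0)=1.$$
Theorem \ref{t:known}(a) gives $\mu_0>0$. The limit $v_0(\infty)$ is $0$ or $\mu_0^{1/(p-2)}<1$. The second value is excluded by the eigenfunction argument in Lemma \ref{l:compact}. So $v\to v_0$ uniformly, $v_0\in H^s$ as in (i), and $v_0$ has Morse index one. By Theorem \ref{t:known}(c),
$$\tilde v:=\eps^{-\frac1{p-2}}u\big(\eps^{-\frac1{2s}}\,\cdot\big)\to W\qquad\text{in }X.$$
The function $\tilde v$ solves
\begin{equation}\label{subeq}
\tilde v=G_1*\big(\tilde v_+^{p-1}-\eta\tilde v_+^{q-1}\big),\qquad\eta=\eps^{\frac{q-p}{p-2}}.
\end{equation}
By Theorem \ref{t:known}(c) and the implicit function theorem, \eqref{subeq} has only one solution near $W$ for small $\eta$. Thus $n=1$.

\medskip
\noindent{\bf Step 3:} \emph{The case $\eps=0$, $p>2^*$.}

The map $u\mapsto k(u_+)$ is $C^1$ from $X_\nu$ to $X_{\nu(p-1)}$, and $\nu(p-1)>\nu+2s$. By \eqref{conv0} and $G_\eps\le G_0$, convolution with $G_\eps$ is compact from $X_{\nu(p-1)}$ to $X_\nu$, and it is norm continuous in $\eps\ge0$.

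Let $u_0$ be a solution of $(\mathcal P_0)$ of Morse index one. The derivative of $u\mapsto u-G_0*k(u_+)$ at $u_0$ is injective on $X_\nu$, by \eqref{conv0} and Proposition \ref{p:nondeg}. The implicit function theorem and (i) give solutions $u_\eps$ of \eqref{P} with
\begin{equation}\label{branch}
u_\eps\to u_0\quad\text{in }X_\nu\quad\text{as }\eps\to0.
\end{equation}
Then $k'(u_\eps)\to k'(u_0)$ in $L^{N/(2s)}$, and the term $\eps\|\phi\|_2^2$ only increases the form. By the Sobolev inequality and (ii), $u_\eps$ has Morse index one. By Step 2 it is the ground state of \eqref{P}. So \eqref{branch} determines $u_0$. \qed

\section{Asymptotic behavior in the supercritical case $p>2^*$}

\begin{proof}[\bf Proof of Theorem \ref{t:super}]
By \eqref{branch}, $u_\eps$ is bounded in $X_\nu$. Iterating \eqref{conv0} in $u_\eps\le G_0*u_\eps^{p-1}$ gives $u_\eps\le C\jx^{2s-N}$, uniformly in small $\eps$. Since $(N-2s)(p-2)>4s$, Lemma \ref{l:profile} applies to $u_\eps=G_\eps*k(u_\eps)$. It gives the uniform profile.

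Let $d=u_\eps-u_0$ and write $k(u_\eps)-k(u_0)=c_\eps d$. Then $|c_\eps|\le C\jx^{-4s}$, $c_\eps\to k'(u_0)$, and
$$d=G_\eps*(c_\eps d)-(G_0-G_\eps)*k(u_0).$$
The last term is $O(\delta(\eps))$ by \eqref{diff}. If $\|d\|_\infty/\delta(\eps)$ were unbounded, Lemma \ref{l:linear} applied to $d/\|d\|_\infty$ would give a radial $\phi\ne0$ with $\phi=G_0*(k'(u_0)\phi)$ and $\phi=O(\jx^{2s-N})$. Such a $\phi$ belongs to $\dot H^s$, contrary to Theorem \ref{t:gs}.

So $d/\delta(\eps)$ is bounded. By Lemma \ref{l:linear} and \eqref{diff}, its limit points solve
$$\psi=G_0*(k'(u_0)\psi)-e_{k(u_0)}.$$
Here $e_{k(u_0)}=G_0*u_0$ if $N>4s$, and $e_{k(u_0)}=\int k(u_0)$ if $N\le4s$. This is the integral form of the problem in the theorem. Its bounded radial solution is unique, again by Theorem \ref{t:gs}. It is nonzero because $e_{k(u_0)}>0$.
\end{proof}

\section{Asymptotic behavior in the subcritical case $2<p<2^*$}

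\begin{proof}[\bf Proof of Theorem \ref{t:sub}]
The operator $\phi\mapsto\phi-(p-1)G_1*(W^{p-2}\phi)$ is invertible on $X$, by Theorem \ref{t:known}(c) and the Fredholm alternative. Iterating \eqref{conv1} shows that it is also invertible on $X_{N+2s}$. The implicit function theorem in $X_{N+2s}$ gives a solution
$$\tilde v=W+\eta\psi+o(\eta)$$
of \eqref{subeq}, with $\psi$ as in the statement. The argument of observation (ii), applied at $W$, shows that $\tilde v$ has Morse index one for small $\eta$. By Theorem \ref{t:gs} it is the rescaled ground state. Since $W$ is comparable to $\jx^{-N-2s}$, the theorem follows.
\end{proof}

\section{Uniqueness in the critical case}

\begin{proof}[\bf Proof of Theorem \ref{t:unicrit}]
We subtract two Poho\v zaev identities, as in \cite[Section 9]{BM}. Suppose that $u\ne\tilde u$ are solutions along a sequence $(\eps,p)\to(0,2^*)$. By Theorem \ref{t:joint}, $\tilde u(0)/u(0)\to1$. Rescale both by \eqref{rescale} with the same $M=u(0)$. The resulting functions $v,\tilde v$ solve the same equation and converge to $U$. By Proposition \ref{p:onebubble}, both are bounded by $C\jx^{2s-N}$.

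Let $\phi=(v-\tilde v)/\|v-\tilde v\|_\infty$. Then $\phi=G_\mu*(c_\eps\phi)$, where $|c_\eps|\le C\jx^{-3s}$ and $c_\eps\to(2^*-1)U^{2^*-2}$. By Lemma \ref{l:linear} and Theorem \ref{t:known}(b), along a subsequence,
$$|\phi|\le C\jx^{2s-N},\qquad\phi\to\tau DU\ \text{ uniformly},\qquad\tau\ne0.$$

Subtract the identities \eqref{pohv} for $v$ and $\tilde v$, and divide by $\tau\|v-\tilde v\|_\infty$. We use the formula $t\int U^{t-1}DU=(t\nu-N)I_t$, whose right side vanishes for $t=2^*$. The left side of the resulting identity is
$$o(|\alpha|)+\big(\beta(q\nu-N)I_q+o(1)\big)\eta.$$
By \eqref{mass}, the right side is
$$\frac{s\mu}\tau\,(v+\tilde v,\phi)=\begin{cases}
-\big(2s^2\fm+o(1)\big)\delta(\mu),&N>4s,\\
-\big(2s\nu\,\fm+o(1)\big)\delta(\mu),&N\le4s.
\end{cases}$$
Since $q\nu>N$, we obtain $\eta+\delta(\mu)=o(|\alpha|)$. This contradicts \eqref{alpha}.
\end{proof}

\end{document}
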